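\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal dispersion of dilated sequences]{The optimal dispersion of dilated lacunary and sublacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J71; 11K31; 42A55; 60C05.}
\keywords{Dispersion, Lacunary Sequences, Gap Conditions, Spread Measures}

\begin{abstract}
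Let $(a_n)_{n\in\N}$ be positive reals with $a_{n+1}\ge(1+\eps_n)a_n$, where $\eps_n$ is constant or decreases no faster than $n^{-\theta}$ for some $\theta<1$. We construct a dilation factor $\alpha$ such that for all large $N$ the maximal gap of $\{\alpha a_n\}_{n\le N}$ modulo $1$ is at most
$(\log(1/\eps_N)+11\log\log(3/\eps_N)+O(1))/N$.
The main term is best possible, including its constant, and the second term has the correct order of magnitude. For Hadamard lacunary sequences this removes the factor $\log N$ from a theorem of Stefanescu and determines the asymptotics of the best constant as the growth factor tends to $1$. Among these gap conditions, only Hadamard's guarantees gaps of order $1/N$. For $\eps_n=n^{-\theta}$ the optimal bound is $(\theta+o(1))(\log N)/N$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of how small the dispersion of a rapidly growing sequence modulo one can be made by a suitable dilation. For positive reals $(a_n)_{n\in\N}$ and $\alpha\in\R$, let
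$$G_N(\alpha):=G(\{\alpha a_n\}_{n\le N})$$
be the \textit{maximal gap}, that is, the length of the longest open arc of the unit torus which contains none of $\alpha a_1,\dots,\alpha a_N$. Clearly $G_N(\alpha)\ge1/N$. Under the Hadamard gap condition $a_{n+1}\ge ra_n$ with $r>1$, Stefanescu \cite[Theorems 2.1 and 2.2]{St} used Tur\'an's quantitative form of Kronecker's theorem to find an $\alpha$ with
\begin{equation}\label{old}
G_N(\alpha)\ll_r\frac{\log N}{N}
\end{equation}
for all large $N$, and he asked for the true order of magnitude.

Later progress has concerned the metric problem. For almost all $\alpha$, Chow and Technau \cite{CT} had proved $NG_N(\alpha)\ll(\log N)^{3+\eps}$, and Stefanescu lowered the exponent to $2+\eps$ in \cite{St} and to $2$ in \cite{St2}. Peres and Yang obtained the order $\log N$ in \cite{PY1}, and then showed in \cite{PY2} that $NG_N(\alpha)\sim\log N$ almost everywhere, for every lacunary sequence. This agrees with the behaviour of independent random points \cite{Dev}. Consequently, the order in \eqref{old} can only be improved by dilation factors from a null set, and we know of no such improvement in the literature. For arbitrary sets of $N$ integers the problem goes back to Alon and Peres \cite{AP} and to Konyagin, Ruzsa and Schlag \cite{KRS}. The latter authors found sets all of whose dilates have a gap of size $\gg(\log N)/N$.

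We show that the factor $\log N$ in \eqref{old} should be replaced by a quantity which depends only on the gap condition. If $a_{n+1}\ge(1+\eps_n)a_n$, then a single $\alpha$ achieves
\begin{equation}\label{new}
G_N(\alpha)\le\frac{\log(1/\eps_N)+O(\log\log(3/\eps_N))}{N}
\end{equation}
for all large $N$, and neither term can be improved. This covers Hadamard sequences as well as the much more slowly growing sequences with $\eps_n=n^{-\theta}$, for every $\theta<1$. The exponent $\theta=1$ corresponds to polynomial growth and is not treated here.

The shape of \eqref{new} can be explained as follows. A random $\alpha$ leaves about $Ne^{-C}$ gaps longer than $C/N$, while the first $N$ points may depend on as few as about $\eps_NN$ binary digits of $\alpha$. Thus $C\approx\log(1/\eps_N)$ is the point at which there are as many digits as defects. The difficulty is that placing a point in a prescribed gap uses about $\log N$ digits. Our main tool, Proposition \ref{reach}, reduces this price to $O(\log^4(1/q))$ digits per gap, independently of $N$, when the gaps form a sufficiently unstructured set of density $q$.

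We rely on a recent theorem of Li \cite{Li} on spread measures, which lets us replace such a set by two sets with independent elements. The separation of blocks of indices by unused buffers is taken from Peres and Schlag \cite{PS} and Peres and Yang \cite{PY1,PY2}. Counting cycles in a graph of rational relations, as in Lemma \ref{coinc}, is in the spirit of \cite{AP}. Random examples for lower bounds in this problem were already used in \cite{KRS}.

\section{Main Results}

We begin with the class of gap conditions under consideration. Notation is collected after the statements.

\begin{defin}[Admissible gap condition]
Let $0\le\theta<1$. A sequence $(\eps_n)_{n\in\N}\subset(0,1]$ is \textit{$\theta$-admissible} if $\eps_n$ is non-increasing and $n^\theta\eps_n$ is non-decreasing. The associated \textit{gap condition} for positive reals $(a_n)_{n\in\N}$ is
\begin{equation}\label{gap}
a_{n+1}\ge(1+\eps_n)a_n\qquad(n\in\N).
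\end{equation}
\end{defin}

Our first result provides one dilation parameter which works for all large $N$.

\begin{thm}\label{main}
Let $(\eps_n)_{n\in\N}$ be $\theta$-admissible and let $(a_n)_{n\in\N}$ satisfy \eqref{gap}. Then every interval of positive length contains an $\alpha$ such that
$$N\,G_N(\alpha)\le\log\frac1{\eps_N}+11\log\log\frac3{\eps_N}+O_\theta(1)$$
for all sufficiently large $N$.
\end{thm}

The second result shows that this is sharp for every admissible gap condition, apart from the value of the coefficient $11$.

\begin{thm}\label{lower}
Let $(\eps_n)_{n\in\N}$ be $\theta$-admissible. There is a sequence of positive integers $(a_n)_{n\in\N}$ satisfying \eqref{gap} such that, for every $\alpha\in\R$,
$$N\,G_N(\alpha)\ge\log\frac1{\eps_N}+\log\log\frac3{\eps_N}-O_\theta(1)$$
for infinitely many $N$.
\end{thm}

We do not determine the optimal coefficient, which lies between $1$ and $11$. Taking $\theta=0$ and $\eps_n=\min(r-1,1)$ gives the following improvement of \eqref{old}.

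\begin{cor}
For $r>1$ let
$$\kappa(r):=\sup_{(a_n)}\ \inf_{\alpha\in\R}\ \limsup_{N\to\infty}NG_N(\alpha),$$
where the supremum runs over all positive sequences with $a_{n+1}\ge ra_n$. Then $\kappa(r)$ is finite, and as $r\to1$,
$$\kappa(r)-\log\frac1{r-1}\asymp\log\log\frac1{r-1}.$$
\end{cor}

For slower growth, the two theorems immediately give the following.

\begin{cor}
An admissible gap condition guarantees the existence of an $\alpha$ with $G_N(\alpha)\ll1/N$ if and only if $\inf_n\eps_n>0$. If $\eps_n=cn^{-\theta}$ with $0<c\le1$ and $0<\theta<1$, then every sequence satisfying \eqref{gap} admits an $\alpha$ with
$$\limsup_{N\to\infty}\frac{NG_N(\alpha)}{\log N}\le\theta,$$
and $\theta$ cannot be replaced by a smaller number.
\end{cor}

Notation: We write $\Z_M=\Z/M\Z$, $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The cardinality of a finite set $S$ is $|S|$. Constants in $\ll$, $\asymp$ and $O(\cdot)$ are absolute unless indicated by a subscript. By $X_q$ we denote the random subset of $\Z_M$ which contains each element independently with probability $q$. A set $S\subseteq\Z_M$ is \textit{$\Delta$-separated} if distinct elements have cyclic distance at least $\Delta$. Filtrations are extended by $\F_i=\F_0$ for $i<0$.

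\section{Some prerequisites on spread sets}

In this section and the next, $M$ is a large integer and $B:=\exp(\log^2M)$.

\begin{defin}[Spread and thin sets]
A random set $Z\subseteq\Z_M$ is \textit{$q$-spread} if $\PP(S\subseteq Z)\le Bq^{|S|}$ for all $S\subseteq\Z_M$. For an integer $2\le\Delta\le M$, it is \textit{$\Delta$-thin} if $\PP(S\subseteq Z)\le B\Delta^{-3|S|}$ for all $\Delta$-separated $S$.
\end{defin}

The factor $B$ is not part of the usual definition; it will absorb a union bound. A greedy colouring splits $\Z_M$ into $2\Delta$ sets which are $\Delta$-separated. Hence a $\Delta$-thin set is a union of $2\Delta$ sets which are $\Delta^{-3}$-spread.

We record two elementary facts. Let $X$ be uniform on a real interval of length $Y\ge\Delta$, let $S$ be $\Delta$-separated, and let $K$ be an interval of length $h\le\Delta\le M$. At most $(Y+h)/\Delta+1\le3Y/\Delta$ lifts of the arcs $c+K$, $c\in S$, meet the range of $X$. Therefore
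\begin{equation}\label{sep}
\sum_{c\in S}\PP(X\in c+K+M\Z)\le\frac{3h}{\Delta}.
\end{equation}
Next, let $E_i\in\F_i$ be finitely many events and $\pi_i=\PP(E_i\mid\F_{i-1})$. Since $(1-\pi_i)e^{\pi_i}\le1$, the product $\prod_i\one_{E_i^c}e^{\pi_i}$ has expectation at most $1$. Therefore
\begin{equation}\label{super}
\PP\Big(\text{no $E_i$ occurs and }\sum_i\pi_i\ge x\Big)\le e^{-x}.
\end{equation}

The following lemma is a quantitative form of Li's theorem \cite{Li}. The kernel argument is his, and we repeat it in order to keep track of $B$.

\begin{lem}[Li]\label{li}
Let $0<q<1$, let $Z$ be $q$-spread, and let $\mathcal A$ be a family of subsets of $\Z_M$. The probability that $Z$ is not contained in the union of two members of $\mathcal A$ is at most $2B\,\PP(X_q\notin\mathcal A)$.
\end{lem}

\begin{proof}
We may assume that $\mu:=\PP(X_q\in\mathcal A)\ge1/2$. Put
$$\chi_c(X)=\frac{\one_{c\in X}-q}{\sqrt{q(1-q)}},$$
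and let $f_S$ be the coefficients of $\one_{\mathcal A}$ in the orthonormal basis $\prod_{c\in S}\chi_c$. Then $f_\emptyset=\mu$ and $\sum_{S\ne\emptyset}f_S^2=\mu(1-\mu)$. For independent copies $X,X'$ of $X_q$ and a fixed set $Z$,
$$\EE\Big[\one_{\mathcal A}(X)\one_{\mathcal A}(X')\prod_{c\in Z}\Big(1-\frac{1-q}{q}\chi_c(X)\chi_c(X')\Big)\Big]=\sum_{S\subseteq Z}\Big(-\frac{1-q}{q}\Big)^{|S|}f_S^2 .$$
The factor belonging to $c$ vanishes if $c\notin X\cup X'$. So if $Z$ is not covered by two members of $\mathcal A$, the left side is zero, and
$$\mu^2\le\sum_{\emptyset\ne S\subseteq Z}q^{-|S|}f_S^2.$$
For our random $Z$ the last sum has expectation at most $B\mu(1-\mu)$. Markov's inequality finishes the proof.
\end{proof}

We now show that the set missed by a random process decomposes into spread sets. The steps of the process need not be independent.

\begin{lem}\label{holes}
Let $R$ be an integer exceeding a suitable absolute constant, let $J\ge1$ with $R^J\le M$, and let $2\le\Lambda\le R^{1/4}$. Let $U_1,U_2,\dots$ be finitely many random subsets of $\Z_M$, adapted to a filtration $(\F_i)$, with $|U_i|\le R^{1/2}$. Assume that
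\begin{equation}\label{hyp}
\EE(|U_i\cap S|\mid\F_{i-j})\le R^{-j/2}
\end{equation}
for all $i$, all $1\le j<J$ and all $R^j$-separated $S$. Put $\Lambda_j(c)=\sum_i\PP(c\in U_i\mid\F_{i-j})$. Then, on an enlarged probability space, the set
$$\Big\{c\notin\bigcup_iU_i:\ \Lambda_J(c)\ge\Lambda\Big\}$$
is covered by $2R$ sets which are $(e^{2-\Lambda}/R)$-spread, together with one $R^j$-thin set for each $1\le j<J$.
\end{lem}

\begin{proof}
By considering the least $j$ with $\Lambda_j(c)\ge\Lambda-1/j$, we see that the set in question is covered by
\begin{align*}
Z_0&=\Big\{c\notin\bigcup_iU_i:\ \Lambda_1(c)\ge\Lambda-1\Big\},\\
Z_j&=\Big\{c:\ \Lambda_j(c)<\Lambda-\frac1j,\ \ \Lambda_{j+1}(c)\ge\Lambda-\frac1{j+1}\Big\}\qquad(1\le j<J).
\end{align*}

\textbf{Step 1: $Z_j$ is $R^j$-thin for $j\ge1$.}
Let $S$ be $R^j$-separated, and put
$$\xi_i=R^{j/2}\,\EE(|U_i\cap S|\mid\F_{i-j})\in[0,1],\qquad \eta_i=\EE(\xi_i\mid\F_{i-j-1}).$$
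For $t,x\in[0,1]$ we have $e^{-tx}\le1-(t-t^2/2)x$. Successive conditioning gives
$$\EE\exp\Big(-t\sum_i\xi_i+(t-t^2/2)\sum_i\eta_i\Big)\le1.$$
Take $\gamma=1/(j(j+1))$ and $t=\gamma/\Lambda$. If $S\subseteq Z_j$, the exponent is at least
$$R^{j/2}|S|\Big(t\gamma-\frac{t^2\Lambda}2\Big)\ge\frac{R^{j/4}|S|}{8j^4}\ge3j|S|\log R.$$
Hence $\PP(S\subseteq Z_j)\le R^{-3j|S|}$.

\textbf{Step 2: Colouring $Z_0$.}
Let $U_i'$ consist of those $c\in U_i$ for which $\sum_{l<i}\PP(c\in U_l\mid\F_{l-1})<\Lambda-1$. The sum $\sum_i\PP(c\in U_i'\mid\F_{i-1})$ is always at most $\Lambda$, and it is at least $\Lambda-1$ for $c\in Z_0$. For $c\ne c'$ define
$$W(c,c')=\sum_i\PP(c,c'\in U_i'\mid\F_{i-1}).$$
Then $\sum_{c'}W(c,c')\le R^{1/2}\Lambda\le R$ for every $c$.

After the process has ended, we colour the elements of $\Z_M$ one at a time with $2R$ colours. A colour is allowed for $c$ if the earlier elements $c'$ of that colour satisfy $\sum W(c,c')<1$. At least $R$ colours are allowed, and we choose one of them uniformly.

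Fix $S$ and a colour. Given the process, all of $S$ receives this colour with probability at most $R^{-|S|}$, and this can only happen if
\begin{equation}\label{light}
\sum_{\{c,c'\}\subseteq S}W(c,c')\le|S|.
\end{equation}
If \eqref{light} holds and $S\subseteq Z_0$, then no $U_i'$ meets $S$, while Bonferroni's inequality gives
$$\sum_i\PP(U_i'\cap S\ne\emptyset\mid\F_{i-1})\ge(\Lambda-2)|S|.$$
By \eqref{super} this has probability at most $e^{(2-\Lambda)|S|}$. So every colour class of $Z_0$ is $(e^{2-\Lambda}/R)$-spread.
\end{proof}

\section{Steering the dilates into a spread set}

Let $b_0,b_1,\dots$ be positive reals with $b_{i+1}\ge2b_i$. We call a set of indices $(u,v]$ a \textit{range} of length $v-u$.

\begin{defin}[Reachable set]
A set $Z\subseteq\Z_M$ is \textit{reachable} in $(u,v]$ if every closed interval of length $1/b_u$ contains a closed interval $I$ of length $1/b_v$ with the following property: for each $c\in Z$ there is an $i\in(u,v]$ such that
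$$b_iI\subseteq\Big[\frac cM,\frac{c+5}M\Big]+\Z .$$
\end{defin}

Reachability is preserved under passing to subsets and enlarging the range. If $Z$ is reachable in $(u,v]$ and $Z'$ in $(v,v']$, then $Z\cup Z'$ is reachable in $(u,v']$. A single element is reachable as soon as $v-u\ge1+\log_2M$, by using $i=u+1$. Thus
\begin{equation}\label{trivial}
\text{every $Z$ is reachable in every range of length at least }2|Z|\log M.
\end{equation}
For spread sets we can remove the factor $\log M$. Put
$$T(q):=\lceil qM\log^4(1/q)\rceil.$$

\begin{prop}\label{reach}
There are absolute constants $q_0>0$ and $M_0$ with the following property. If $M\ge M_0$ and $M^{-1/2}\le q\le q_0$, then a $q$-spread set is reachable in any given range of length at least $2T(q)$, except with probability at most $\exp(-M^{1/3})$.
\end{prop}

For a $\Delta$-thin set, with $\Delta\le M^{1/10}$ larger than an absolute constant, the $2\Delta$ spread pieces together require the length
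\begin{equation}\label{thincost}
4\Delta\,T(\Delta^{-3})\le M/\Delta .
\end{equation}

\begin{proof}
The plan is to replace the spread set by $X_q$, to visit most of $X_q$ by a random procedure, and to show that what remains consists of much sparser spread sets. These are then treated recursively.

\textbf{Step 1: Reduction to a recursion.}
Let $f(q)$ be the supremum, over all sequences $(b_i)$ and all ranges of length $T(q)$, of the probability that $X_q$ is not reachable. Apply Lemma \ref{li} to the family of sets reachable in both halves of a range of length $2T(q)$. It shows that
\begin{equation}\label{transfer}
\PP(\text{a $q$-spread set is not reachable in this range})\le4Bf(q).
\end{equation}
If $\log^4(1/q)\ge4\log M$, then \eqref{trivial} and Chernoff's bound give
$$f(q)\le\PP(|X_q|>2qM)\le e^{-\sqrt M/3}.$$
For the remaining $q\le q_0$ we shall prove
\begin{equation}\label{rec}
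f(q)\le4BM\sup\{f(q'):M^{-1/2}\le q'\le q^2\}.
\end{equation}
The recursion ends after at most $\log M$ iterations, so $f(q)\le(4BM)^{\log M}e^{-\sqrt M/3}$. Together with \eqref{transfer} this implies the proposition.

Assume therefore that $\log^4(1/q)<4\log M$, and fix a range $(u,v]$ of length $T(q)$. Put
$$h=\lceil1/q\rceil,\quad R=h^{20},\quad J=\Big\lfloor\frac{\log M}{10\log R}\Big\rfloor,\quad\Lambda=2+2\log R,\quad\lambda=4\log R.$$
Then $R=M^{o(1)}$ and $M^{1/20}\le R^J\le M^{1/10}$. Let $n$ be the least multiple of $J$ with $n\ge4\lambda\Lambda M/h$, and divide $\{1,\dots,n\}$ into \textit{blocks} of $J$ consecutive integers.

From the sequence $(b_i)$ choose greedily $\beta_0=b_u<\beta_1<\dots<\beta_n<b_{v'}$ such that $\beta_i\ge R\beta_{i-1}$ for all $i$, $\beta_i\ge M^3\beta_{i-1}$ if $i$ is the first element of a block, and $b_{v'}\ge M\beta_n$. Since $\log M\le20J\log R$, we have
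$$v'-u\ll n\log R\ll qM\log^3(1/q).$$
Thus $v-v'\ge T(q)/2$ if $q_0$ is small.

\textbf{Step 2: The random procedure.}
Let $\omega=X_q$. If $\omega$ is not reachable in $(u,v]$, let $[\alpha_0,\alpha_0+1/b_u]$ be an interval witnessing this. Otherwise let $\alpha_0=0$. For $i$ in the block $(i_0,i_0+J]$, choose $z_i$ uniformly from $[0,1/(M\beta_{i-1})]$, independently of the past, and put
$$y_i=\lfloor M\beta_i\alpha_{i_0}\rfloor+\lfloor M\beta_i(\alpha_{i-1}-\alpha_{i_0}+z_i)\rfloor\in\Z_M,\qquad V_i=\{y_i,\dots,y_i+h-1\}.$$
Call the window $V_i$ \textit{fresh} if it is disjoint from all earlier windows of its block. If $V_i$ is fresh and meets $\omega$, choose $c_i$ uniformly from $V_i\cap\omega$. Otherwise choose $c_i$ uniformly from $V_i$. Write $c_i=y_i+d_i$ with $0\le d_i<h$, and set
$$\alpha_i=\alpha_{i-1}+z_i+\frac{d_i}{M\beta_i}.$$
Let $\F_i$ be generated by $\omega$ and the first $i$ steps.

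We have $M\beta_i\alpha_i\in c_i+[0,2)$ modulo $M$, and $0\le\alpha_n-\alpha_i\le2/(M\beta_i)$. Hence $I=[\alpha_n,\alpha_n+1/b_{v'}]$ lies in the initial interval and satisfies $\beta_iI\subseteq[c_i/M,(c_i+5)/M]+\Z$ for $1\le i\le n$. By the choice of $\alpha_0$,
\begin{equation}\label{left}
\PP(\omega\text{ not reachable in }(u,v])\le\PP(\omega\setminus\{c_1,\dots,c_n\}\text{ not reachable in }(v',v]).
\end{equation}

\textbf{Step 3: Comparison with the unsteered procedure.}
Given $\F_{i_0}$, the law of the pairs $(V_i,c_i)$ in the block $(i_0,i_0+J]$ depends only on $\omega$ and on the \textit{state}
$$\sigma=(\lfloor M\beta_i\alpha_{i_0}\rfloor)_{i_0<i\le i_0+J}\in\Z_M^J.$$
Let $\PP_\sigma$ describe the block when $\omega$ is replaced by $\emptyset$, so that all $z_i$ and $d_i$ are independent and uniform. With respect to $\PP_\sigma$, the true $i$-th step has density
$$W_i=\begin{cases}h\,\one_{c_i\in\omega}/|V_i\cap\omega|&\text{if $V_i$ is fresh and meets }\omega,\\1&\text{otherwise.}\end{cases}$$
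For a fixed path of the block, $W_i\in[0,h]$ depends only on $\omega\cap V_i$. By symmetry its mean over $\omega=X_q$ equals $1$.

Under $\PP_\sigma$, both $M\beta_iz_{i_0+1}$ and $M(\beta_i-\beta_l)z_{i_0+1}$, for $i_0<l<i$, are uniform on intervals of length at least $M^3$. Conditioning on all other variables, we obtain
\begin{equation}\label{unif}
\frac1{2M}\le\PP_\sigma(y_i=y)\le\frac2M\quad(y\in\Z_M),\qquad\PP_\sigma(V_i\text{ not fresh})\le\frac{4Jh}M.
\end{equation}
Let $1\le j\le J$ and $l=\max(i-j,i_0)$. The variable $M\beta_iz_{l+1}$ is uniform on an interval of length at least $R^j$. So \eqref{sep} gives, for every $R^j$-separated $S$,
\begin{equation}\label{lag}
\PP_\sigma(V_i\cap S\ne\emptyset\mid\text{the steps up to }l)\le3hR^{-j}.
\end{equation}
For the true procedure this bound increases by a factor of at most $h^{j-1}$. Since $3h^jR^{-j}\le R^{-j/2}$, the sets $U_i=\{c_i\}$ satisfy \eqref{hyp}.

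To apply Lemma \ref{holes} we need a lower bound for $\Lambda_J(c)$. Let $O_i(c)$ be the event that $V_i$ is fresh and contains $c$. Telescoping the product $\prod_{i_0<l<i}W_l$ and using \eqref{unif}, we get
\begin{equation}\label{tele}
\PP(O_i(c)\mid\F_{i_0})\ge\frac h{2M}-e_{i,\sigma}(c)+\sum_{1\le j<J}D^{j}_{i,\sigma}(c).
\end{equation}
Here $e_{i,\sigma}(c)=\PP_\sigma(c\in V_i,\ V_i\text{ not fresh})$, and
$$D^j_{i,\sigma}(c)=\EE_\sigma\Big[\one_{O_i(c)}(W_{i-j}-1)\prod_{i-j<l<i}W_l\Big]$$
if $i-j>i_0$, while $D^j_{i,\sigma}=0$ otherwise. For fixed $i$ and $\sigma$, the quantity $D^j_{i,\sigma}(c)$ is a function of $\omega$ alone.

\textbf{Step 4: A moment estimate.}
Fix $i,\sigma,j$ with $i-j>i_0$, and an $R^j$-separated set $S$ of size $s\ge1$. We claim that $D=\sum_{c\in S}D^j_{i,\sigma}(c)$ satisfies
\begin{equation}\label{moment}
\PP(|D|\ge2^{-j}s/M)\le R^{-3js}.
\end{equation}
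Let $t=18s$. Write $D^t$ as an expectation over $t$ independent paths with law $\PP_\sigma$, and average over $\omega$ first. A window contains at most one element of $S$. So the integrand is bounded by $h^{jt}$ in absolute value, and it vanishes unless the window $V_i$ of each path meets $S$.

Suppose that the window $V_{i-j}$ of some path is disjoint from the windows $V_{i-j},\dots,V_{i-1}$ of all other paths. A later window of the same path which meets it is not fresh, and contributes the factor $1$. So the factor $W_{i-j}-1$ of this path is independent of all other factors, and the average over $\omega$ is zero.

In every remaining configuration we can assign to each path a different path, one of whose windows $V_{i-j},\dots,V_{i-1}$ is met by the window $V_{i-j}$ of the first. The graph of this assignment has at most one cycle in each component, so it is $3$-colourable. Thus there is a set $\mathcal D$ of exactly $t/3$ paths which are all assigned to paths outside $\mathcal D$. There are at most $2^t$ choices of $\mathcal D$.

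By \eqref{unif}, a path outside $\mathcal D$ has $V_i\cap S\ne\emptyset$ with probability at most $2hs/M$. Given these paths, the window $V_{i-j}$ of a path in $\mathcal D$ must meet a fixed set of at most $tjh$ elements, and its window $V_i$ must meet $S$. By \eqref{unif} and \eqref{lag}, this has probability at most $(2tjh^2/M)\cdot3hR^{-j}$. Altogether
\begin{align*}
\EE D^t&\le(2h^j)^t\Big(\frac{2hs}M\Big)^{2t/3}\Big(\frac{6tjh^3}{MR^j}\Big)^{t/3}\\
&=\Big(\frac sM\cdot2h^j\big(432jh^5R^{-j}\big)^{1/3}\Big)^t\le\Big(\frac sM\cdot2^{-j}R^{-j/6}\Big)^t,
\end{align*}
because $R=h^{20}$ and $h$ is large. As $t$ is even, Markov's inequality gives \eqref{moment}.

\textbf{Step 5: The remaining set.}
Condition \eqref{tele} on $\F_{i-J}\subseteq\F_{i_0}$ and average over $i$. Since $\omega$ is $\F_0$-measurable, this yields
$$\frac1n\sum_{i=1}^n\PP(O_i(c)\mid\F_{i-J})\ge\frac h{2M}-\bar e(c)+\sum_{1\le j<J}\bar D^j(c),$$
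where the bars denote convex combinations over the pairs $(i,\sigma)$, with random weights which do not depend on $c$. We remove three kinds of elements.
\begin{itemize}
\item The set $Y_0=\{c:\bar e(c)>h/(8M)\}$ has at most $32Jh$ elements, since $\sum_c\bar e(c)\le4Jh^2/M$ by \eqref{unif}.
\item For $1\le j<J$, the set $Y_j=\{c:\bar D^j(c)<-2^{-j}/M\}$ is $R^j$-thin. Indeed, if $S\subseteq Y_j$, then the event in \eqref{moment} occurs for one of the $nM^J\le B$ pairs $(i,\sigma)$.
\item The set $Y_*=\{c:|\omega\cap(c-h,c+h)|>\lambda\}$ is $R$-thin. Indeed, $\PP(c\in Y_*)\le\exp(2hq(e-1)-\lambda)\le R^{-3}$, and these events are independent on an $R$-separated set.
\end{itemize}
If $c\in\omega\setminus Y_*$ and $O_i(c)$ occurs, then $c_i=c$ with conditional probability at least $1/\lambda$. Hence every $c\in\omega$ outside all these sets satisfies
$$\Lambda_J(c)\ge\frac n\lambda\Big(\frac h{2M}-\frac h{8M}-\frac1M\Big)\ge\frac{nh}{4\lambda M}\ge\Lambda.$$

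Now apply Lemma \ref{holes}, noting that $e^{2-\Lambda}/R=R^{-3}$. It follows that $\omega\setminus\{c_1,\dots,c_n\}$ is covered by $Y_0$, by $Y_*$, by $2R$ sets which are $R^{-3}$-spread, and by two $R^j$-thin sets for each $1\le j<J$. After splitting the thin sets, we have $Y_0$ and at most $M$ spread sets, with parameters $q'\in[M^{-3/10},q^2]$. Give each spread set its own range of length $2T(q')$, and treat $Y_0$ by \eqref{trivial}. By \eqref{thincost} the total length is at most
$$\frac{6M}R+\lceil64Jh\log M\rceil\le\frac{T(q)}2,$$
so these ranges fit into $(v',v]$. Now \eqref{transfer} and \eqref{left} imply \eqref{rec}.
\end{proof}

\section{One dilation parameter for all $N$. Proof of Theorem \ref{main}.}

\subsection{Coincidences between dilates}
To obtain the constant $1$ in front of $\log(1/\eps_N)$, we must know that two dilates rarely fall into the same short arc. This can fail for individual arcs, but the next lemma will show that there are few of them. For a positive integer $C$ and $c\in\Z_N$ put
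$$H_c=\Big[\frac cN,\frac{c+C}N\Big]+\Z.$$

\begin{lem}\label{coinc}
Fix $k\in\N$. Let $C\le2\log N$ and $w\le N$, and let $x_1,\dots,x_w>0$ satisfy $x_{n+1}\ge(1+1/N)x_n$. Let $\alpha$ be uniform on an interval of length at least $N^{2k+6}/x_1$. Then for every $E\subseteq\Z_N$,
$$\sum_{c\in E}\sum_{n<m}\PP(\alpha x_n\in H_c,\ \alpha x_m\in H_c)\le N^{o(1)}\,\frac wN\Big(\frac{w|E|}N+N^{1/(2k)}|E|^{1/2}\Big)$$
as $N\to\infty$, where the $o(1)$ depends only on $k$.
\end{lem}

\begin{proof}
A multiple of a Fej\'er kernel gives a trigonometric polynomial $\psi\ge\one_{H_0}$ of degree at most $N$ with coefficients $O(C/N)$. Write $\widehat E(t)=\sum_{c\in E}e(tc/N)$. Expanding $\psi(\alpha x_n-c/N)\psi(\alpha x_m-c/N)$, we see that a pair $n<m$ contributes
$$\ll\frac{C^2}{N^2}\sum_{|u|,|v|\le N}|\widehat E(u-v)|\,\big|\EE\,e((ux_n-vx_m)\alpha)\big|.$$
If $|ux_n-vx_m|\ge x_nN^{-2k-1}$, the expectation is $O(N^{-5})$. These terms and the term $u=v=0$ add up to $O(|E|)$. All other terms satisfy $v\ne0$ and $|u/v-x_m/x_n|<N^{-2k-1}$. For large $N$ this determines at most one reduced fraction $p/r=u/v$, and $1\le r<p\le N$.

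For coprime $1\le r<p\le N$ define
$$\varphi(p,r)=\varphi(r,p)=\sum_{1\le s\le N/p}|\widehat E(s(p-r))|,$$
and let $\varphi=0$ on all other pairs. Let $\Omega$ be the symmetric $w\times w$ matrix with $\Omega_{nm}=\varphi(p,r)$ if the pair $n<m$ determines the fraction $p/r$, and with zero entries for the other pairs and on the diagonal. The sum in the lemma is
\begin{equation}\label{omega}
\ll\frac{C^2}{N^2}\Big(w^2|E|+\sum_{n,m}\Omega_{nm}\Big)\le\frac{C^2}{N^2}\Big(w^2|E|+w(\operatorname{tr}\Omega^{2k})^{1/(2k)}\Big).
\end{equation}
By the Cauchy--Schwarz inequality, the divisor bound and Parseval's identity,
\begin{equation}\label{l2}
\|\varphi\|_2^2\le N^{o(1)}\sum_{p\le N}\frac Np\sum_{1\le t<N}|\widehat E(t)|^2\le N^{2+o(1)}|E|.
\end{equation}

A closed walk $n_0,\dots,n_{2k}=n_0$ contributing to the trace carries labels $(p_i,r_i)$ with
$$x_{n_i}/x_{n_{i-1}}=(p_i/r_i)\big(1+O(N^{-2k-1})\big).$$
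The walk is determined by $n_0$ and the labels, because $x_{n+1}/x_n\ge1+1/N$. Moreover, $\prod p_i/\prod r_i=1+O_k(N^{-2k-1})$ has denominator at most $N^{2k}$, so $\prod p_i=\prod r_i$. Hence there are positive integers $g_{ij}$ with $p_i=\prod_jg_{ij}$ and $r_j=\prod_ig_{ij}$. Coprimality forces $g_{ii}=1$, and therefore
$$\operatorname{tr}\Omega^{2k}\le w\sum_{(g_{ij})_{i\ne j}}\ \prod_{i=1}^{2k}\varphi\Big(\prod_{j\ne i}g_{ij},\prod_{j\ne i}g_{ji}\Big).$$
Every variable occurs in exactly two factors. In this situation the generalized H\"older inequality \cite{Fi} bounds the sum by the product of the $\ell^2$-norms of the factors, each taken in its own variables. By the divisor bound each of these norms is at most $N^{o(1)}\|\varphi\|_2$. Inserting this and \eqref{l2} into \eqref{omega} proves the lemma.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{main}]
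Most binary digits of $\alpha$ will be chosen at random. From time to time we spend a short stretch of digits on filling the large gaps which are present at that moment.

\textbf{Step 1: The stages.}
Fix $k=k(\theta)\in\N$ with $1/k<1-\theta$. Put $L(N)=\log(1/\eps_N)+L_0$, where $L_0$ is a large constant depending only on $\theta$. By admissibility,
\begin{equation}\label{reg}
0\le L(N)-L(N')\le\theta\log(N/N')\qquad(N'\le N).
\end{equation}
In particular $L(N)\le\log N$ for large $N$. Starting from a large $N_0$, define
$$N_{m+1}=N_m+\Big\lceil\frac{N_m}{L(N_m)}\Big\rceil,\qquad N_m'=N_m-\Big\lfloor\frac{N_m}{L(N_m)^2}\Big\rfloor.$$
Then $m\ll\log^2N_m$ and $N_m-N_m'\le2(N_m-N_{m-1})/L(N_m)$. We call $(N_{m-1},N_m']$ the $m$-th \textit{free range}.

Let $t(n)=\lceil\log_2(2a_n)\rceil$. We construct nested closed dyadic intervals $I_t$ of length $2^{-t}$, beginning with some $I_{t(N_0)}$ inside the prescribed interval, and let $\alpha$ be their common point. In stage $m\ge1$ we pass from $I_{t(N_{m-1})}$ to $I_{t(N_m')}$ by choosing halves with independent fair coins. Then we choose $I_{t(N_m)}$ by a deterministic rule, given in Step 3.

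From now on fix $m$ and write $N=N_m$, $\eps=\eps_N$ and $L=L(N)$. All ratios $a_{n+1}/a_n$ with $n\le N$ are at least $1+\eps$. If $N/L<N_l\le N$, then $L(N_l)\ge L/2$ by \eqref{reg}. Treating the terms with $N_l\le N/L$ separately, we find
\begin{equation}\label{lost}
\sum_{1\le l\le m}(N_l-N_l')\le\frac{6N}L .
\end{equation}

\textbf{Step 2: Groups of indices.}
Put $\Lambda=L+11\log L$ and $C=\lceil\Lambda\rceil+18\le2L$. We distinguish two cases:
\begin{align*}
\text{(I)}&\quad L\le\sqrt{\log N}:\qquad R=\lceil e^{4L}\rceil,\quad J=\Big\lfloor\frac{\log N}{10\log R}\Big\rfloor;\\
\text{(II)}&\quad L>\sqrt{\log N}:\qquad J=1.
\end{align*}
In both cases let
$$g=\Big\lceil\frac{(4k+16)\log N}{J\eps}\Big\rceil,\qquad w=\lceil L\rceil g\le N^{\theta+o(1)}.$$

From each of the first $m$ free ranges discard the last $\lceil2\eps^{-1}\log N\rceil$ indices, or all of them if there are fewer. Cut the rest into runs of $g+w$ consecutive indices, discarding an incomplete run. The last $w$ indices of a run form a \textit{group}. Enumerate all groups in increasing order as $\Gamma_1,\Gamma_2,\dots$, and call a group \textit{active} if at least $J$ groups precede it in its own free range. For large $m$, \eqref{lost} shows that the number of indices in active groups is at least
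\begin{equation}\label{active}
N-\frac{6N}L-\frac NL-N^{\theta+o(1)}\ge N\Big(1-\frac8L\Big).
\end{equation}

Let $t_i=\lceil\log_2(Na_{\max\Gamma_i})\rceil$, and let $\F_i$ be generated by $I_{t_i}$, with $\F_0$ trivial. If $\Gamma_i$ lies in the $l$-th free range, then $t(N_{l-1})\le t_i\le t(N_l')$, because of the discarded indices. Let $\Gamma_i$ be active and $1\le j\le J$. Given $\F_{i-j}$, the interval $I_{t_i}$ is then distributed as the dyadic interval of length $2^{-t_i}$ containing a uniform point $\alpha'$ of $I_{t_{i-j}}$. Since $\log(1+\eps)\ge\eps/2$, we have for $n\in\Gamma_i$
\begin{equation}\label{length}
a_n2^{-t_i}\le\frac1N,\qquad a_n2^{-t_{i-j}}\ge\frac{(1+\eps)^{gj}}{2N}\ge\frac{N^{(2k+8)j/J}}{2N}.
\end{equation}
For active groups define
$$U_i=\{c\in\Z_N:\ a_nI_{t_i}\cap H_c\ne\emptyset\text{ for some }n\in\Gamma_i\},$$
and put $U_i=\emptyset$ otherwise. Then $|U_i|\le w(C+2)$. The set $Z=\Z_N\setminus\bigcup_iU_i$ is determined by $I_{t(N_m')}$.

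\textbf{Step 3: Filling the gaps.}
We use the previous section with $M=N$ and
$$b_i=a_{N_m'+i\lceil1/\eps\rceil},\qquad0\le i\le v:=\Big\lfloor\frac{N-N_m'}{\lceil1/\eps\rceil}\Big\rfloor.$$
Then $b_{i+1}\ge2b_i$, and for large $N$
\begin{equation}\label{budget}
v-2\ge\frac{\eps N}{3L^2}\ge Ne^{-L}L^{-2}\ge N^{1-\theta-o(1)}.
\end{equation}
We say that stage $m$ \textit{succeeds} if $Z$ is reachable in $(2,v]$. The interval $I_{t(N_m')}$ has length at least $1/b_2$. In case of success it therefore contains an interval $I$ as in the definition of reachability, of length $1/b_v\ge1/a_N$, and we choose $I_{t(N)}\subseteq I$. In case of failure we take the leftmost possible $I_{t(N)}$.

If stage $m$ succeeds, every arc $[(c-1)/N,(c+C+1)/N]$ contains one of $\alpha a_1,\dots,\alpha a_N$ modulo one. Hence $G_N(\alpha)\le(C+3)/N$. For $N_m\le n<N_{m+1}$ it follows that
$$nG_n(\alpha)\le(C+3)\Big(1+\frac1L\Big)\le L(n)+11\log L(n)+O(1),$$
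which is the bound of the theorem. We shall prove that, for large $m$,
\begin{equation}\label{fail}
\PP(\text{stage $m$ fails})\le(\log N_m)^{-3}.
\end{equation}
The right side is $O(m^{-3/2})$, so the Borel--Cantelli lemma will complete the proof.

\textbf{Step 4: The expected number of visits.}
Let
$$K(c)=\sum_{\Gamma_i\text{ active}}\ \sum_{\substack{n,n'\in\Gamma_i\\ n<n'}}\PP_{\alpha'}(\alpha'a_n\in H_c,\ \alpha'a_{n'}\in H_c),$$
where in the $i$-th summand $\alpha'$ is uniform on $I_{t_{i-J}}$. Put $E=\{c:K(c)>1\}$. For every outcome of the construction, \eqref{length} allows us to apply Lemma \ref{coinc} to each of the at most $N/w$ active groups. This gives
$$|E|\le\sum_{c\in E}K(c)\le N^{o(1)}\Big(\frac{w|E|}N+N^{1/(2k)}|E|^{1/2}\Big).$$
As $w\le N^{\theta+o(1)}$, we conclude that $|E|\le N^{1/k+o(1)}$. By \eqref{trivial}, \eqref{budget} and the choice of $k$, the set $E$ is always reachable in the first half of $(2,v]$ when $m$ is large.

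By \eqref{length}, each $n$ in an active group has $\PP_{\alpha'}(\alpha'a_n\in H_c)\ge(1-1/N)C/N$. For $c\notin E$, Bonferroni's inequality and \eqref{active} now yield
\begin{equation}\label{intens}
\sum_i\PP(c\in U_i\mid\F_{i-J})\ge C\Big(1-\frac1N\Big)\Big(1-\frac8L\Big)-1\ge C-18\ge\Lambda.
\end{equation}
It remains to reach $Z\setminus E$ in the second half of $(2,v]$.

\textbf{Step 5: Case (I).}
Here $(\log N)/J\le20\log R$, so $w(C+2)\ll_\theta L^3e^L$. If $L_0$ is large, then $3w(C+2)\le R^{1/2}$ and $\Lambda\le R^{1/4}$.

Let $\Gamma_i$ be active, and let $\alpha'$ be uniform on $I_{t_{i-j}}$ as in Step 2. If $c\in U_i$, then $N\alpha'a_n\in c+[-1,C+1]+N\Z$ for some $n\in\Gamma_i$. By \eqref{length} and $N^{1/J}\ge R^{10}$, the variable $N\alpha'a_n$ is uniform on an interval of length at least $R^j$. So for $R^j$-separated $S$, \eqref{sep} gives
$$\EE(|U_i\cap S|\mid\F_{i-j})\le3w(C+2)R^{-j}\le R^{-j/2}.$$

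By \eqref{intens} and Lemma \ref{holes}, the set $Z\setminus E$ is covered by $2R$ sets which are $q$-spread, with $q=e^{2-\Lambda}/R$, and by one $R^j$-thin set for each $1\le j<J$. After splitting the thin sets we have at most $N$ spread sets, all with parameters in $[N^{-1/2},q_0]$. By \eqref{thincost}, the ranges which Proposition \ref{reach} requires for them have total length at most
$$4R\,T(q)+\sum_{j\ge1}\frac N{R^j}\ll Ne^{-\Lambda}L^4+Ne^{-4L}\ll Ne^{-L}L^{-7}.$$
By \eqref{budget} they fit into the second half of $(2,v]$ if $L_0$ is large. So stage $m$ fails with probability at most $N\exp(-N^{1/3})$, which proves \eqref{fail}.

\textbf{Step 6: Case (II).}
Since $J=1$, \eqref{super} and \eqref{intens} give $\PP(c\in Z\setminus E)\le e^{-\Lambda}$ for every $c$. By Markov's inequality, outside an event of probability $(\log N)^{-3}$ we have
$$2|Z\setminus E|\log N\le2Ne^{-\Lambda}\log^4N\le2Ne^{-L}L^{-3}.$$
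By \eqref{trivial} and \eqref{budget}, the set $Z\setminus E$ is then reachable in the second half of $(2,v]$. This proves \eqref{fail} in the remaining case.
\end{proof}

\section{Optimality of the bound. Proof of Theorem \ref{lower}.}

We use the following form of negative association \cite{DR}. Throw finitely many balls independently into finitely many bins, not necessarily with the same distribution, and consider the indicators that a given ball lands in a given bin. If events $E_1,\dots,E_s$ are increasing functions of pairwise disjoint sets of these indicators, then $\PP(\bigcap E_i)\le\prod\PP(E_i)$.

\begin{proof}[Proof of Theorem \ref{lower}]
\textbf{Step 1: A random sequence.}
Define $A_{n+1}=(1+\eps_n)^2A_n$. Since $\eps_n\ge\eps_1n^{-\theta}$, the numbers $\eps_nA_n$ grow faster than every power of $n$. Choose $A_1$ so large that they are all at least $1$. Let the $a_n$ be independent, with $a_n$ uniform among the integers in $[A_n,(1+\eps_n)A_n]$. Then \eqref{gap} holds.

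For rational $\alpha$ the gaps are bounded below and there is nothing to prove. Call $\alpha$ \textit{$N$-generic} if $\|q\alpha\|\ge N^{-10}$ for all integers $1\le q\le N^3$. An irrational $\alpha$ is $N$-generic for infinitely many $N$. Otherwise, for every large $N$ there would be a fraction with denominator at most $N^3$ within $N^{-10}$ of $\alpha$. The fractions belonging to $N$ and $N+1$ would coincide, and hence all of them would equal $\alpha$.

Put $\ell=\log(3/\eps_N)$ and $C=\ell+\log\ell-c_0$, where $c_0=c_0(\theta)$ is large. By periodicity in $\alpha$ and monotonicity of $\eps_n$, it suffices to prove the following: almost surely, for all large $N$ and all $N$-generic $\alpha\in[0,1]$,
\begin{equation}\label{goal}
\max_{N/2\le n\le N}nG_n(\alpha)\ge C-O_\theta(1).
\end{equation}
This is trivial if $\ell\le2c_0+10$. We may thus assume that $5\le\ell/2\le C\le2\log N$.

\textbf{Step 2: A single dilation parameter.}
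Fix an $N$-generic $\alpha$ and condition on the $a_n$ with $n\le\sqrt N$. For $n>\sqrt N$, the variable $a_n$ is uniform on at least $N^{20}$ consecutive integers, so $|\EE\,e(q\alpha a_n)|\le N^{-10}$ for $1\le q\le N^3$. By the Erd\H{o}s--Tur\'an inequality, $\alpha a_n$ falls into any given arc with probability equal to its length plus $O(N^{-3})$.

Choose at least $N/(5C)$ disjoint closed arcs of length $4C/N$ which contain none of the points with $n\le\sqrt N$. For one such arc, with left endpoint $x$, and for integers $0\le u,v\le C/2$, consider the rectangles
$$Q_{u,v}=\Big[x+\frac uN,\ x+\frac uN+\frac C{n_v}\Big]\times\{1,\dots,n_v\},\qquad n_v=N-\Big\lfloor\frac{vN}C\Big\rfloor\ge\frac N2.$$
Each has area $C$ with respect to the product of Lebesgue measure and counting measure. Call a set \textit{empty} if it contains none of the points $(\alpha a_n\bmod1,n)$. If $Q_{u,v}$ is empty, then $n_vG_{n_v}(\alpha)\ge C$.

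By independence, a union of at most two of these rectangles, of total area $a$, is empty with probability $e^{-a+o(1)}$. Comparing the left edges and the heights of two rectangles shows that
$$\operatorname{area}(Q_{u,v}\cup Q_{u',v'})\ge C+\max\Big(\frac{|u-u'|}4,\ |v-v'|-1\Big).$$
So the number $X$ of empty rectangles over our arc satisfies $\EE X\gg C^2e^{-C}$ and $\EE X^2\ll C^2e^{-C}$. By the Cauchy--Schwarz inequality, $\PP(X>0)\gg C^2e^{-C}$.

Use the endpoints of all rectangles to divide the torus into bins. The events $\{X=0\}$ belonging to different arcs are increasing functions of disjoint sets of indicators. Hence, with an absolute $c_1>0$,
\begin{equation}\label{single}
\PP\Big(\max_{N/2\le n\le N}nG_n(\alpha)<C\Big)\le\exp(-c_1NCe^{-C})\le\exp\Big(-\frac{c_1e^{c_0}}6N\eps_N\Big).
\end{equation}

\textbf{Step 3: All dilation parameters.}
Divide $[0,1]$ into $\lceil NA_{N+1}\rceil$ equal intervals, and choose an $N$-generic number from each interval which contains one. Admissibility gives $\sum_{n\le N}\eps_n\le N\eps_N/(1-\theta)$, so for large $N$ we have chosen at most $\exp(O_\theta(N\eps_N))$ numbers. If $c_0$ is large, the probability that the event in \eqref{single} occurs for one of them is at most
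$$\exp(-N\eps_N)\le\exp(-\eps_1N^{1-\theta}),$$
which is summable in $N$. Moving $\alpha$ within one of the intervals moves each of the first $N$ points by at most $1/N$, and so changes $nG_n(\alpha)$ by at most $2$ for $n\le N$. The Borel--Cantelli lemma now gives \eqref{goal}.
\end{proof}

\end{document}
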